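\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{definition}[thm]{Definition}

\title{Succinct quantile estimation: the leading constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantile sketch reads up to $n$ elements of $\{1,\dots,U\}$ and, after any $t$ of them, estimates ranks to within $\e t$. Let $L=\log(\e U)$ and $N=\log(\e n)$. Gupta, Singhal, and Wu gave a deterministic sketch of $O(\e^{-1}(L+N))$ bits, and Wang showed that this is optimal up to a constant factor.

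We prove that the optimal number of bits lies between
\[(1-o(1))\,\frac{L+N}{2\e}\qquad\text{and}\qquad(1+o(1))\,\frac{(\sqrt L+\sqrt N)^2}{2\e}.\]
This determines the leading constant whenever one of $L,N$ dominates the other, and determines it within a factor of $2$ in all cases. The expression on the left is the cost of Misra--Gries frequency estimation, and it is natural to conjecture that it always suffices. We disprove this: for $L\le N$, a cross term of order $\sqrt{LN}$ is necessary.

For failure probability $\delta$, our upper bound holds with $N$ replaced by $\min\{N,\log\log(1/\delta)\}$, plus $O(\log n)$ bits for the stream length. This removes an $\e^{-1}\log(1/\e)$ term from the best previous randomized bound. Apart from the bits for the stream length, it is optimal up to a constant factor for every $\delta$.
\end{abstract}

\section{Introduction}

Medians and percentiles cannot be computed exactly in one pass with little memory \cite{MP80}. Streaming systems therefore keep a small summary from which ranks can be estimated. We ask exactly how small it can be.

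\begin{problem}[Quantile sketch]\label{prob}
At most $n$ elements of $[U]=\{1,\dots,U\}$ arrive one at a time. After any number $t$ of them, given $x\in[U]$, output a real number within $\e t$ of $\rank(x)$, the number of elements so far that are at most $x$.
\end{problem}

Throughout, $\e\le1/4$ and $\e U,\e n\ge2$, and we write
\[k=\frac1{2\e},\qquad L=\log(\e U),\qquad N=\log(\e n).\]
We call $L+N$ bits a \emph{word}. This is the usual $\log U+\log n$ bits, less $2\log(1/\e)$.

The deterministic GK sketch \cite{GK01} stores $O(kN)$ elements, and q-digest \cite{SBAS04} stores $O(k\log U)$ counters. Gupta, Singhal, and Wu \cite{GSW24} reached $O(k)$ words with a recursion of about $\log^*(\e U)$ q-digests. Wang \cite{Wan24} then proved the matching deterministic lower bound of $\Omega(k)$ words. These results leave the constant factor undetermined.

There is a natural target for it. The Misra--Gries algorithm \cite{MG82}, with centered estimates, approximates all \emph{frequencies} to within $\e t$ using $(1+o(1))k$ words. Can \emph{ranks} be approximated in the same space? Our main theorem shows that they often can, and that twice this space is always enough.

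\begin{thm}\label{thm:main}
For every $\eta>0$ and $\rho\in(0,1)$, there is a deterministic algorithm for Problem~\ref{prob} that uses at most
\[(1+\eta)\,k\Bigl(\frac L\rho+\frac N{1-\rho}\Bigr)+O_\eta(k+L+N)\]
bits, including its workspace. It need not know $n$. For the choice $\rho=\sqrt L/(\sqrt L+\sqrt N)$, the main term is $(1+\eta)\,k(\sqrt L+\sqrt N)^2$.
\end{thm}

From now on, $o(1)$ refers to $k,L,N\to\infty$ at arbitrary relative rates.

\begin{thm}\label{thm:lb}
Every deterministic algorithm for Problem~\ref{prob} uses at least
\[(1-o(1))\,k\Bigl(N+\max\Bigl\{L,\ \frac{\sqrt{LN}}{1000}\Bigr\}\Bigr)\ \text{ bits.}\]
\end{thm}

\begin{cor}\label{cor}
The deterministic space complexity of Problem~\ref{prob} is
\begin{enumerate}
\item[(a)] $(1+o(1))/(2\e)$ words if $N/L\to0$ or $N/L\to\infty$;
\item[(b)] between $(1-o(1))/(2\e)$ and $(1+o(1))/\e$ words in all cases;
\item[(c)] $k(N+\Theta(\sqrt{LN}))$ bits in the limit with any fixed ratio $N/L\ge1$, where the constants in $\Theta$ do not depend on the ratio.
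\end{enumerate}
For every fixed ratio $N/L>10^6$, it exceeds $1/(2\e)$ words by a factor bounded away from $1$.
\end{cor}

A randomized sketch has failure probability $\delta$ if it errs with probability at most $\delta$ for each fixed stream, time, and query. Let $H$ denote binary entropy.

\begin{thm}\label{thm:rand}
Let $0<\delta\le1/4$ and $N_\delta=\min\{N,\log\log(1/\delta)\}$.
\begin{enumerate}
\item[(a)] For every $\eta>0$, there is a sketch with failure probability $\delta$ that uses
$(1+\eta)\,k(\sqrt L+\sqrt{N_\delta})^2+O_\eta(k+L+\log n)$ bits.
\item[(b)] If $\e\le2^{-14}$, every sketch with failure probability $\delta$ uses $\Omega(k(L+N_\delta))$ bits, and also at least $(1-H(\delta))(k-1)L$ bits.
\end{enumerate}
\end{thm}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
\textbf{Result}&\textbf{Type}&\textbf{Space (bits)}\\\hline
\cite{GSW24}&deterministic&$O(k(L+N))$\\
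\cite{Wan24}&deterministic lower bound&$\Omega(k(L+N))$\\
Theorem~\ref{thm:main}&deterministic&$(1+o(1))\,k(\sqrt L+\sqrt N)^2$\\
Theorem~\ref{thm:lb}&deterministic lower bound&$(1-o(1))\,k(N+\max\{L,\sqrt{LN}/1000\})$\\\hline
\cite{GSW24}&randomized&$O(k(L+\log k+N_\delta)+\log n)$\\
Theorem~\ref{thm:rand}&randomized&$O(k(L+N_\delta)+\log n)$\\
Theorem~\ref{thm:rand}&randomized lower bound&$\Omega(k(L+N_\delta))$
\end{tabular}
\caption{Bit complexity of quantile sketches over $[U]$.}
\end{table}

\subsection{Discussion and further directions}

\paragraph{The remaining gap.} We do not determine the exact constant when $L$ and $N$ are comparable. Corollary~\ref{cor} confines it to a factor of $2$ and rules out the obvious candidate formula. We also do not know whether a cross term of order $\sqrt{LN}$ is needed when $N/L$ is a small constant.

\paragraph{The randomized setting.} For constant $\delta$ and $U=O(1/\e)$, Theorem~\ref{thm:rand} lowers the space from $O(k\log k+\log n)$ to $O(k+\log n)$ bits. If $\delta\to0$, $\log\log(1/\delta)=o(L)$, and $\log n=o(kL)$, it gives the exact asymptotic $(1+o(1))kL$. A lower bound of $\Omega(kN_\delta)$ is stated in \cite{GSW24} as a consequence of \cite{AHNY22}. The theorem there requires relative error $O(1/\log\log(1/\delta))$ in each counter, while a quantile sketch gives only constant accuracy on $\Theta(k)$ counters. We therefore prove the bound directly.

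\paragraph{Running time.} For fixed $\eta$, our operations take time polynomial in the size of the sketch, and the constant in $O_\eta$ is very large. We do not match the $O(\log(1/\e))$ amortized time that \cite{GSW24} obtains under mild assumptions.

\subsection{Related works}

In the comparison model, GK is optimal among deterministic sketches \cite{CV20}, and the randomized KLL sketch \cite{KLL16} stores $O(k\log\log(1/\delta))$ elements. See \cite{DV26} for recent work on relative error and \cite{BKM26} for streams with deletions.

From \cite{GSW24} we take the eager q-digest on a forest, prefix-sum rounding, batching, and the treatment of short streams. We replace its recursion by multiplicative weights \cite{AHK12}, reweighting queries in the spirit of Chazelle and Welzl \cite{CW89}. Our randomized counters adapt the shrinking compactors and the sampler of \cite{KLL16}. Labeling a state by the extreme counts that reach it is due to \cite{ABJ22,Wan24}, and Lemma~\ref{lem:step} develops Wang's observation that a label with room to spare can be made to grow. Section~\ref{sec:randlb} adds up information over time scales, as \cite{AHNY22} does following \cite{BGW20}, but uses a different hard distribution.

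\section{Preliminaries}

\subsection{Definitions for weighted intervals}

Consider a finite family of integer intervals with nonnegative integer weights. Let $F^-(x)$ be the total weight of those with right endpoint at most $x$, and $F^+(x)$ the total weight of those with left endpoint at most $x$. The \emph{gap} at $x$ is $F^+(x)-F^-(x)$. It is the weight of the intervals containing both $x$ and $x+1$.

Suppose that some disjoint intervals have weights $z_1,z_2,\dots$ from left to right. To \emph{round them to multiples of $v$} with offset $\omega\in\{0,\dots,v-1\}$, replace each prefix sum $P$ by $v\lfloor(P+\omega)/v\rfloor$. The offset is $0$ unless we say otherwise. The contribution of these intervals to $F^\pm(x)$ is a prefix sum, so we have the following.

\begin{obs}\label{obs:round}
Rounding turns each $z_i$ into $v\lfloor z_i/v\rfloor$ or $v\lceil z_i/v\rceil$. It changes each $F^\pm(x)$ by less than $v$, and this change has mean zero if $\omega$ is uniform. The total weight is preserved if it is a multiple of $v$, and does not grow if $\omega=0$.
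\end{obs}

\subsection{Other notation}

We write $\log$ for the binary logarithm. Constants in $O(\cdot)$ are absolute unless a subscript or the text says otherwise. In the upper bounds, $A$ is a sufficiently large power of $2$ depending only on $\eta$, and $\kappa$ is the power of $2$ with $k\le\kappa<2k$.

\section{Technical overview}

A sketch must confine every rank to a range of length $t/k$. It spends memory on \emph{locations}, at about $L$ bits each, and on exact \emph{counters}, at about $N$ bits each. We show that $M$ locations and $c$ counters confine ranks to a range of length about $t/M+t/c$. Minimizing $ML+cN$ subject to $1/M+1/c=1/k$ gives $k(\sqrt L+\sqrt N)^2$.

\paragraph{Locations.} An eager q-digest of arity $b$ and depth $h\approx L/\log b$ reaches gap $t/M$ with $Mh$ full nodes. Each costs $\log b+O(1)$ bits, so for large $b$ the total is about $ML$. The difficulty is to count the elements arriving at its roughly $bMh$ exposed nodes.

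\paragraph{The main idea: moving the counters.} We group the exposed nodes into about $c$ consecutive cells and keep one counter per cell. An element then creates uncertainty only for the queries inside its cell. We price each query exponentially in the uncertainty it has suffered, and keep choosing cells of equal price. Wherever an element lands, it hurts only a $1/c$ fraction of the total price. As a result, no query accumulates much more than $t/c$.

\paragraph{Lower bounds.} Suppose that a sketch has too few states for $c$ counters, and an adversary offers it $c$ abutting intervals. We show that the sketch must keep accepting elements whose position it knows only up to one of these intervals. If $c$ is slightly above $k$, this uses up almost the whole error allowance. The sketch can then no longer afford to blur the \emph{endpoints} of the intervals. The adversary varies the endpoints, and the memory needed to remember them leaves too little for the counters.

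\section{Warm up: a wide eager q-digest}\label{sec:digest}

Put
\[b=A^A,\qquad h=\max\{A^2,\lceil(L+1)/\log b\rceil\},\]
and enlarge the universe to size $\kappa b^h\ge U$. Divide it evenly among the roots of $\kappa$ complete $b$-ary trees of depth $h$. Each node stands for an interval. The nodes at depth $h$ are singletons, and below each we hang an infinite path of nodes with the same interval.

A \emph{digest of capacity $\alpha$} has a finite set of \emph{full} nodes, closed under taking ancestors, each of weight $\alpha$. The non-full roots and the non-full children of full nodes are \emph{exposed}. They partition the universe and have weights in $[0,\alpha)$. All other nodes have weight $0$.

\begin{obs}\label{obs:digest}
A digest has gap at most $h\alpha$ everywhere. A set of $f$ full nodes can be stored in $f(\log b+2)+O(k)$ bits.
\end{obs}

Indeed, at most $h$ nodes contain both $x$ and $x+1$. For storage, write each tree in parentheses, and record which child of its parent each node is.

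To \emph{clean} a digest, round the exposed nodes to multiples of $\alpha$, and declare those that reach $\alpha$ full. All exposed nodes then have weight $0$.

To \emph{raise the capacity} of a clean digest to $\alpha'>\alpha$, visit its full nodes in preorder. At node $v$, remove its weight and pour it along the path from the root to $v$, filling the nodes up to $\alpha'$ from the top. The weight always fits. A node receives weight only when all its proper ancestors have reached $\alpha'$, so the result is a digest of capacity $\alpha'$. We then clean it. Pouring moves weight only to larger intervals, so it cannot increase $F^-$ or decrease $F^+$.

\section{Our succinct algorithm}\label{sec:alg}

This section proves Theorem~\ref{thm:main}. Fix integers $M,c\in[k,Ak]$, to be chosen in Section~\ref{sec:params}.

\subsection{Structure of the sketch}

Let $r$ be the least power of $2$ that is at least $b^3\log h$, and let $Q=Arh$. We insert each stream element $Q$ times. In this section and the next, the time $t$ and all ranks count these copies. Put $t^*=\max\{t,Qk\}$. Queries before time $Qk$ are handled in Section~\ref{sec:space}.

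\paragraph{The schedule.} Time is divided into \emph{batches} of $r$ \emph{rounds} each. Call a number \emph{admissible} if it is $a2^j$ for integers $A\le a<2A$ and $j\ge0$. For a batch starting at time $t$, the capacity $\alpha$ is the largest admissible number not exceeding $t^*/(Mh)$. Let $u$ be the power of $2$ with $ru\le\alpha<2ru$, and set
\[w=A^2bu,\qquad R=A\kappa u,\qquad T=rR.\]
A round has length $R$, so the batch has length $T$. The schedule does not depend on the input.

\begin{fact}\label{fact}
For a batch starting at time $t$:
\begin{enumerate}
\item[(a)] $u\ge1$, and $\alpha$ is a multiple of $ru/A$, hence of $u$;
\item[(b)] $w\le\alpha/A^2$, $\ \alpha\le2T/(Ak)$, and $T\le2Ak\alpha\le2t^*/A$;
\item[(c)] $(t+T)/\alpha\le(1+O(1/A))Mh$, and the next capacity is at most $2\alpha$.
\end{enumerate}
\end{fact}
\begin{proof}
The number $r$ is admissible and $Qk/(Mh)\ge r$, so $\alpha\ge r$. If $\alpha=a2^j$, then $ru=A2^j$. This gives (a). Part (b) follows from $r\ge A^4b$, $T=A\kappa ru$, $M\ge k$, and $h\ge A^2$. Part (c) follows from (b) and $\alpha\ge(1-1/A)t^*/(Mh)$.
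\end{proof}

\paragraph{The contents.} The sketch has three parts.
\begin{itemize}
\item A digest of capacity $\alpha$.
\item A partition of the universe into \emph{cells}, each a union of consecutive exposed nodes. Each cell has a counter in $[0,w]$.
\item A function $g$ on the universe that is constant on each exposed node and takes values that are multiples of $u$. It records the uncertainty created by the cells in the current batch.
\end{itemize}
Let $\beta=1/(A^3b)$, so that $\beta w/u=1/A$. The \emph{price} of an exposed node $v$ is $(1+\beta)^{g(v)/u}$. Let $\Phi$ be the sum of all prices.

\subsection{Handling insertions}

Each round has a threshold $\tau$ and uses two procedures.

\paragraph{\textsc{Cut}$(I)$.} Scan the exposed nodes of $I$ from left to right. The first starts a cell. Each later node joins the current cell if the total price of the cell's nodes \emph{other than its first} stays at most $\tau$. Otherwise it starts a new cell. New counters are $0$.

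For each cell but the last, its non-first nodes together with the first node of the next cell cost more than $\tau$. So if $I$ has total price $p$, at most $1+p/\tau$ cells are created.

\paragraph{\textsc{Close}$(I)$.} Let $z$ be the counter of the cell $I$, and let $v$ be its first exposed node.
\begin{enumerate}
\item Delete the cell, add $z$ to the weight of $v$, and add $z$ to $g$ on $I\setminus v$.
\item If $v$ now has weight at least $\alpha$, make it full and pass the excess to its leftmost child. The excess is less than $w<\alpha$.
\end{enumerate}

\paragraph{A batch.} A batch begins with a clean digest and $g=0$. Each of its rounds runs as follows.
\begin{enumerate}
\item Set $\tau=1+\Phi/c$, and \textsc{Cut} the whole universe.
\item Read $R$ copies. For each, increment the counter of the cell containing it. When the counter of a cell $I$ reaches $w$, run \textsc{Close}$(I)$ and then \textsc{Cut}$(I)$.
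\item Round the counters to multiples of $u$, and \textsc{Close} every cell.
\end{enumerate}
After the last round, clean the digest, and raise its capacity if the schedule calls for it. The total weight never exceeds the time, so by Fact~\ref{fact}(c) there are always at most $(1+O(1/A))Mh$ full nodes.

\subsection{Error analysis for batches}

\begin{lemma}\label{lem:mw}
Throughout a batch there are at most $c+1+6k/A$ cells, and
\[g\le T/c+O(T/(Ak))\quad\text{everywhere.}\]
\end{lemma}
\begin{proof}
Within a batch, $\Phi$ and $\tau$ never decrease. We first claim that every price is at most $2\tau$. Prices start at $1$, and children inherit the price of their parent. Otherwise a price changes only when its node is a non-first node of a closing cell. It is then at most $\tau$, and it grows by a factor of at most $e^{1/A}\le2$. This proves the claim.

A round begins with at most $c+1$ cells. Just after \textsc{Close}$(I)$, the price of $I$ is at most $2\tau+2b\tau$. Hence each closing in step 2 adds at most $2b+2$ to the number of cells. There are at most $R/w=\kappa/(Ab)$ such closings in a round, which proves the first assertion.

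Closing a cell with counter $z\le w$ increases $\Phi$ by at most
\[\tau(e^{\beta z/u}-1)\le\tau(1+1/A)\beta z/u,\]
plus $2b\tau$ if a node becomes full. The counters closed in a round sum to $R$. So a round in which $f$ nodes become full multiplies $\tau$ by at most $\exp\bigl(((1+1/A)\beta R/u+2bf)/c\bigr)$.

The batch starts with a clean digest, so at most $T/\alpha\le2Ak$ nodes become full during its rounds. Initially $\Phi\le\kappa+2bMh$, and thus $\tau=O(Abh)$. At all times, therefore,
\[\frac gu\ln(1+\beta)\le\ln(2\tau)\le\Bigl(1+\frac1A\Bigr)\frac{\beta T}{uc}+O(\log h+Ab).\]
Since $\ln(1+\beta)\ge\beta(1-\beta)$, we get
\[g\le(1+O(1/A))\,T/c+O\bigl(A^3bu(\log h+Ab)\bigr).\]
By the choice of $r$, the last term is $O(ru)=O(T/(Ak))$.
\end{proof}

\subsection{Answering queries}

Let $F^\pm$ refer to the nodes of the digest together with the cells, each cell weighted by its counter. We answer the query $x$ with
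\[\frac{F^-(x)+F^+(x)-t/c}{2Q}.\]

\begin{prop}\label{prop:err}
There is an absolute constant $C$ such that, for $t\ge Qk$, the answer differs from the rank of $x$ in the original stream by at most
\[\frac12\Bigl(\frac1M+\frac1c+\frac C{Ak}\Bigr)\frac tQ.\]
\end{prop}
\begin{proof}
We follow the two quantities $F^-(x)-\rank(x)$ and $\rank(x)-F^+(x)$. Both start at $0$. Neither grows when a copy is counted in its cell, or when weight is poured. The batches begun so far have total length at most $(1+2/A)t$. Three kinds of change remain.

\emph{Rounding.} The roundings of one batch, including those that clean the digest, contribute at most $ru+\alpha+2\alpha=O(T/(Ak))$. The total is $O(t/(Ak))$.

\emph{Step 1 of \textsc{Close}.} This leaves $F^+$ unchanged. It increases $F^-(x)$ by exactly as much as it increases $g(x+1)$. By Lemma~\ref{lem:mw}, the total is at most $t/c+O(t/(Ak))$.

\emph{Step 2 of \textsc{Close}.} This also leaves $F^+$ unchanged. It increases $F^-(x)$ by less than $w$, and only if the new full node contains $x$ and $x+1$. While the capacity is fixed, full nodes stay full, so this happens at most $h$ times and costs at most $h\alpha/A^2$. The admissible numbers up to the current $\alpha$ sum to $O(A\alpha)$. The total is thus $O(h\alpha/A)=O(t/(Ak))$.

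We conclude that
\[F^-(x)-t/c-O(t/(Ak))\le\rank(x)\le F^+(x)+O(t/(Ak)).\]
Moreover, $F^+(x)-F^-(x)\le h\alpha+w\le t/M+O(t/(Ak))$. Taking the midpoint and dividing by $Q$ proves the proposition.
\end{proof}

\subsection{Space complexity}\label{sec:space}

\paragraph{Full nodes.} While the capacity is being raised, all weights are multiples of $ru/A$ and at most $4ru$. So $O(\log A)$ extra bits per node hold them. Since $\log b=A\log A$ and $h\log b\le L+O_A(1)$, Observation~\ref{obs:digest} gives a total of $(1+O(1/A))ML+O_A(k)$ bits.

\paragraph{Counters.} We have $w\le\alpha\le Arn/k$, so a counter takes $N+O_A(\log h)$ bits. By Lemma~\ref{lem:mw}, the total is $(1+O(1/A))cN+N+O_A(k\log h)$.

\paragraph{Exposed nodes.} There are $O_A(kh)$ exposed nodes. We list only those that start a cell, have nonzero weight, or differ in $g$ from their left neighbor. A batch has $O_A(kr)$ closings, so the list has $O_A(kr)$ entries. An entry holds its weight and its value of $g$, both divided by $u$, and these numbers are $O(Ar)$. It also holds the number of exposed nodes since the previous entry, in a self-delimiting code. By concavity of the logarithm, the list takes $O_A(k\log^2h)$ bits.

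\paragraph{Workspace.} All three lists are ordered from left to right. A scan can enumerate the exposed nodes with their weights, prices, and cells, holding only the current node and a few pointers. Every operation is a sequence of scans that edit the lists in place by shifting bits. Prices are powers of the fixed rational $1+\beta$ with exponent $O(Ar)$, so they and their sums take $O_A(\log h+\log k)$ bits. Including the time and the schedule, the workspace is $O_A(\log U+\log n)$ bits.

\paragraph{Short streams.} We store the first $\lceil k\rceil$ elements exactly and answer queries from them. Grouped into $\kappa$ equal ranges of $[U]$, they take $L+O(1)$ bits each, plus $O(k)$ bits. When the last of them arrives, we feed them to the sketch one by one, deleting each as we go. After $i$ have been fed, there are at most $(1+O(1/A))(i/k)Mh$ full nodes. Since $M\ge k$, the remaining elements and the full nodes together fit in $(1+O(1/A))ML+O_A(k+L)$ bits.

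\medskip
Finally, $O_A(k\log^2h)\le kL/A+O_A(k)$. The total space is therefore
\begin{equation}\label{eq:space}
(1+O(1/A))(ML+cN)+O_A(k+L+N).
\end{equation}

\subsection{Choosing the parameters}\label{sec:params}

Let $\rho'=(1-8/A)\rho+4/A$, and take
\[M=\Bigl\lceil\frac k{(1-C/A)\rho'}\Bigr\rceil,\qquad c=\Bigl\lceil\frac k{(1-C/A)(1-\rho')}\Bigr\rceil.\]
For $A\ge2C$, both lie in $[k,Ak]$, and $1/M+1/c+C/(Ak)\le1/k=2\e$. By Proposition~\ref{prop:err}, every answer is correct. Also $M\le(1+O(1/A))k/\rho+1$ and $c\le(1+O(1/A))k/(1-\rho)+1$. Substituting in \eqref{eq:space} and taking $A$ large proves Theorem~\ref{thm:main}.\qed

\section{The randomized algorithm}

We now prove Theorem~\ref{thm:rand}(a). We may assume that $N_\delta=\log\log(1/\delta)$, as otherwise Theorem~\ref{thm:main} applies. Only the counters change: we round them at random so that their low-order digits are sparse.

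Let $\Lambda$ be the least power of $2$ that is at least $\log(1/\delta)$, and let $J=\log\kappa$. For $0\le j\le J$, put
\[v_j=\frac u{\Lambda4^j},\qquad T_j=\frac{\kappa v_j}{2^j}.\]
Level $j$ is \emph{active} if $v_j>1$. In that case $v_j$ divides $T_j$ and $w$, and $T_j$ divides $R$. We make two changes to step 2 of a round.
\begin{itemize}
\item If level $J$ is active, divide the round into blocks of $T_J=v_J$ copies. Pick one uniform copy from each block by reservoir sampling. At the end of the block, add $v_J$ to the counter of its cell. Ignore the other copies.
\item For each active $j<J$, whenever the time elapsed in the round is a multiple of $T_j$, round the counters to multiples of $v_j$ with a fresh uniform offset. Larger $j$ go first.
\end{itemize}
A cell is still closed and cut as soon as its counter reaches $w$, and no counter can jump over $w$. At a level-$j$ rounding, the counters sum to the elapsed time minus a multiple of $w$, so their sum is preserved. Hence Lemma~\ref{lem:mw} holds on every run.

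\paragraph{Space.} Write each counter as $v_0z_0+\sum_{j<J}d_jv_{j+1}$ with $d_j\in\{0,1,2,3\}$. Since $z_0\le A^2b\Lambda$, it takes $N_\delta+O_A(1)$ bits. If level $j$ is inactive, every $d_j$ is zero.

For active $j$, consider the sum of the residues of the counters modulo $v_j$. It is reset to $0$ every $T_j$ steps, and an insertion increases it by at most the inserted weight. A finer rounding does not increase it, because it preserves the total and decreases no quotient $\lfloor z/v_j\rfloor$. So this sum is at most $T_j$, and at most $T_j/v_{j+1}=4\kappa/2^j$ cells have $d_j\ne0$. Listing these among the $O(Ak)$ cells takes $O(k2^{-j}(j+\log A))$ bits. The sum over $j$ is $O_A(k)$. Thus \eqref{eq:space} holds with $N_\delta$ in place of $N$, plus $O_A(\log n)$ bits for the time and the workspace.

\paragraph{Error.} Fix the stream, a time $t\ge Qk$, and a query. Compared with Proposition~\ref{prop:err}, each of the two tracked quantities gains a martingale. Its increments come from the level-$j$ roundings, which are bounded by $v_j$, and from replacing a block by its sample, which is bounded by $v_J$. An unfinished block costs less than $u$. In one round, the squares of these bounds sum to at most $\sum_jRv_j^2/T_j\le2Ru/(\Lambda\kappa)$. Since $u\le t/(A^2k)$, the sum over all rounds is $O((t/(Ak))^2/\Lambda)$. By Azuma's inequality, both martingales are $O(t/(Ak))$ with probability at least $1-\delta$. This only changes the absolute constant $C$. Choosing $M$ and $c$ as before completes the proof.\qed

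\section{Lower bounds}

Apart from $k,L,N$, and $N_\delta$, parameter names in this section are independent of those above. The algorithm keeps $S$ bits between insertions. It may know the time for free and use unlimited workspace.

\subsection{Inserting intervals}

Fix a deterministic algorithm. A \emph{state} is a reachable pair of a time and a memory content, so there are at most $(n+1)2^S$ states. For a multiset $\sigma$ of intervals, define $F^\pm_\sigma$ by giving each interval weight $1$.

\begin{definition}
The multiset $\sigma$ \emph{leads} from state $s$ to state $s'$ if, for every $x$, there are streams $\pi,\pi'$ of length $|\sigma|$ taking $s$ to $s'$ with $\rank_\pi(x)\le F^-_\sigma(x)$ and $\rank_{\pi'}(x)\ge F^+_\sigma(x)$. It is \emph{feasible} if it leads from the initial state to some state.
\end{definition}

If $\sigma$ leads from $s$ to $s'$ and $\sigma'$ leads from $s'$ to $s''$, their union leads from $s$ to $s''$. Two streams reaching the same state at time $t$ have ranks within $2\e t=t/k$ of each other. Hence \emph{a feasible multiset of size $t$ has gap at most $t/k$ everywhere.}

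Fix a constant $\xi\in(0,1/10)$ and a length $T$. Given points $y_0<\dots<y_c$, call the intervals $[y_{j-1},y_j]$ \emph{tiles}. A \emph{step} on these points is a multiset of $T$ intervals, of which at most $\xi T$ are singletons and the rest are tiles, with no tile used more than $\lceil T/(\xi c)\rceil$ times.

\begin{lemma}\label{lem:step}
Let $B=\lfloor\xi T/(c+1)\rfloor\ge1$, and let $s$ be a state at time at most $n-T$. Suppose that fewer than $2^{-c}B^{(1-2\xi)c+1}$ states can be reached from $s$ by at most $T$ insertions. Then some step on $y_0,\dots,y_c$ leads from $s$ to a state.
\end{lemma}
\begin{proof}
We use only streams over $\{y_0,\dots,y_c\}$. For a state $s'$, let $m^-(x)$ and $m^+(x)$ be the least and greatest rank of $x$ among such streams from $s$ to $s'$. These functions are constant on each $[y_{j-1},y_j)$.

For each vector $a\in\{0,\dots,B-1\}^{c+1}$ we run the following process. Insert $a_j$ copies of each $y_j$, and let $\sigma$ consist of the corresponding singletons. We maintain
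\begin{equation}\label{eq:inv}
m^-\le F^-_\sigma\quad\text{and}\quad m^+\ge F^+_\sigma
\end{equation}
for the current state. Call a tile \emph{exhausted} once it has been used $\lceil T/(\xi c)\rceil$ times. While $|\sigma|<T$, look for an unexhausted tile $[y_{j-1},y_j]$ such that one of the inequalities in \eqref{eq:inv} is strict on $[y_{j-1},y_j)$. Add this tile to $\sigma$. Insert $y_{j-1}$ if the first inequality is strict, and insert $y_j$ otherwise. On $[y_{j-1},y_j)$, the tile adds $1$ to $F^+_\sigma$ and $0$ to $F^-_\sigma$, and the spare unit preserves \eqref{eq:inv}. Elsewhere, the tile and the inserted element have the same effect.

If any process reaches $|\sigma|=T$, we are done. Otherwise each one gets stuck at a state where $m^\pm=F^\pm_\sigma$ except on the sets $[y_{j-1},y_j)$ of exhausted tiles. At most $\xi c$ tiles are exhausted. We always have
\[a_j=F^-_\sigma(y_j)-F^+_\sigma(y_j-1).\]
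So the state and the set of exhausted tiles determine all but $2\xi c$ coordinates of $a$. Thus at most $2^cB^{2\xi c}$ of the $B^{c+1}$ processes get stuck at any one state, which contradicts the hypothesis.
\end{proof}

The \emph{load} of an interval $I$ is the number of intervals of $\sigma$ that meet it. The next lemma shows that each heavily loaded location takes $L$ bits away from the counters.

\begin{lemma}\label{lem:place}
Fix $\Gamma\ge1$, and let $k,L,N$ be large in terms of $\xi$ and $\Gamma$. Let $K\le\Gamma k$, $D\le\Gamma$, and $T\ge n/\Gamma$. Then there are $K$ disjoint \emph{clusters}, each of $D$ consecutive points, with the following property. Suppose that $\sigma$ is feasible, $t=|\sigma|\le n-T$, and at least $M\ge0$ clusters have load at least $(t+2T)/k$. If $k/2\le c\le2k$ and
\[S\le ML+(1-3\xi)cN,\]
then for any $y_0<\dots<y_c$, some step on these points can be added to $\sigma$ so that it stays feasible.
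\end{lemma}
\begin{proof}
Constants in this proof depend on $\xi$ and $\Gamma$. Take $K$ disjoint blocks of the universe, each made of $\lfloor U/(KD)\rfloor\ge2^{L-O(1)}$ slots of $D$ consecutive points. Choose one uniform slot in each block as a cluster, independently.

For a state $s$, let $f_s(x)$ be the greatest rank of $x$ among all streams reaching $s$. This is a nondecreasing function with values in $[0,n]$. Say that $s$ \emph{marks} the slot $[p,q]$ if $f_s(q)-f_s(p-1)\ge T/k$. A state marks at most $\Gamma k$ slots. The expected number of states marking at least $M$ clusters is therefore at most
\[(n+1)2^S\cdot2^{\Gamma k}\cdot2^{-M(L-O(1))}\le2^{S-ML+N+O(k)}.\]
By Markov's inequality and a union bound, we can fix the clusters so that a bound of this form holds for every $M\le K$.

Let $\sigma$ lead to $s$, and let $s'$ be reached from $s$ by at most $T$ insertions. Adding the corresponding singletons to $\sigma$ gives a multiset $\sigma'$ leading to $s'$. Hence $F^+_{\sigma'}\le f_{s'}\le F^-_{\sigma'}+(t+T)/k$. The load of $[p,q]$ is $F^+_{\sigma'}(q)-F^-_{\sigma'}(p-1)$, so $s'$ marks each of the $M$ loaded clusters. There are thus at most $2^{(1-3\xi)cN+N+O(k)}$ such states $s'$. Since $\log B\ge N-O(1)$, Lemma~\ref{lem:step} applies once $N$ is large.
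\end{proof}

\subsection{The two costs add}

\begin{prop}\label{prop:sum}
Every deterministic algorithm has $S\ge(1-o(1))\,k(L+N)$.
\end{prop}
\begin{proof}
Fix $\eta\in(0,1/4)$ and $\xi=\eta^2/100$. Set
\[K=c=\lfloor(1-\eta)k\rfloor,\quad T=\lfloor\xi^4n\rfloor,\quad D=1+\lceil e^{1/\xi^2}/\xi\rceil,\quad\lambda=\frac k{\xi^2n}.\]
Suppose that $S\le(1-3\xi)K(L+N)$ with $k,L,N$ large, and take the clusters of Lemma~\ref{lem:place}. Start with $p=\lfloor\eta n/(2K)\rfloor$ singletons in each cluster. The time is then $t_0=pK\in[\eta n/3,\eta n/2]$.

Call the first $D-1$ points of a cluster \emph{inner}. Let $\gamma_a\in[0,n/k]$ be the mean gap over the inner points of cluster $a$. The load of this cluster is at least $p+\gamma_a$. We add steps while maintaining
\begin{equation}\label{eq:psi}
\Psi:=\frac1K\sum_ae^{-\lambda\gamma_a}\le\exp\bigl(-(1-3\xi)\lambda(t-t_0)/K\bigr).
\end{equation}
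By Markov's inequality, \eqref{eq:psi} implies that all but an $e^{-1/\xi}\le\xi$ fraction of the clusters satisfy
\begin{equation}\label{eq:gamma}
\gamma_a\ge(1-3\xi)\frac{t-t_0}K-\frac{\xi n}k\ge\frac{t-t_0}K-\frac{7\xi n}k.
\end{equation}
Their loads are at least $t/K-7\xi n/k\ge(t+\eta t_0-7\xi n)/k\ge(t+2T)/k$. So whenever $t\le n-T$, Lemma~\ref{lem:place} lets us add a step on any $K+1$ points.

To choose the points, give each inner point of cluster $a$ the mass $e^{-\lambda\gamma_a}/(K(D-1))$. The total mass is $\Psi\ge e^{-1/\xi^2}$, so each point has mass at most $\xi\Psi/K$. We can thus choose $y_0<\dots<y_K$ greedily so that every $[y_{j-1},y_j)$ has mass at least $(1-\xi)\Psi/K$. Let the step increase $\gamma_a$ by $d_a$. It contains at least $(1-\xi)T$ tiles, so
\[\frac1K\sum_ae^{-\lambda\gamma_a}d_a\ge(1-\xi)^2\,T\Psi/K.\]
Also $\lambda d_a\le\lambda\lceil T/(\xi K)\rceil\le2\xi$, which gives $e^{-\lambda d_a}\le1-(1-\xi)\lambda d_a$. Hence $\Psi$ is multiplied by at most $1-(1-\xi)^3\lambda T/K$, and \eqref{eq:psi} is preserved.

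Continue until $t>n-T$. Then \eqref{eq:gamma} gives a cluster with
\[\gamma_a\ge\Bigl(\frac{1-\xi^4-\eta/2}{1-\eta}-7\xi\Bigr)\frac nk>\frac nk,\]
contradicting feasibility. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{The cross term}

\begin{prop}\label{prop:cross}
Fix an integer $J\ge2$. If $k,L,N$ are large in terms of $J$ and $J^2L\ge4N$, then every deterministic algorithm has $S>(1+1/(320J))\,kN$.
\end{prop}
\begin{proof}
Let $\gamma=1/(160J)$ and $\xi=\gamma/10$, and suppose that $S\le(1+\gamma/2)kN$. Put
\[c=\lceil(1+\gamma)k\rceil,\qquad R=(c+1)J,\qquad T=\lfloor n/(8J)\rfloor.\]
Take one-point clusters $z_0<\dots<z_R$ from Lemma~\ref{lem:place}. All our tiles will have endpoints among these points, so the gap is constant on each of the $R$ \emph{segments} $[z_{m-1},z_m)$.

We measure gaps, loads, and multiplicities in units of $T/k$. After $i$ steps, the \emph{slack} of a segment is $i$ minus its gap. It is nonnegative by feasibility. A step is \emph{short} if its tiles span $J$ segments each, and \emph{long} if they span $J+1$. A short step raises the mean gap over the segments by at least $(1-\xi)k/(c+1)\ge1-2\gamma$. A long step raises it by at least $(1-2\gamma)(1+1/J)$. So during the first $8J$ steps, the mean slack is at most $16\gamma J=1/10$.

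\emph{Short steps.} In phase $j=1,\dots,J$, add four steps on the points $z_j,z_{j+J},\dots,z_{j+cJ}$. Since $S\le(1-3\xi)cN$, Lemma~\ref{lem:place} allows this with $M=0$.

For a tile of a given phase, let $\Delta$ be its multiplicity, and let $\bar s$ be the mean slack of its segments at the start of the phase. Feasibility gives $4+\bar s-\Delta\ge0$. Over the $c$ tiles of the phase, $\Delta$ averages at least $4(1-2\gamma)\ge3.9$, and $\bar s$ averages at most $0.2$. By Markov's inequality applied to $4+\bar s-\Delta$, at least $0.7c$ of these tiles have $\Delta\ge3$. Different phases have different left endpoints. So after all the phases, at least $0.7cJ$ of the points $z_1,\dots,z_{cJ}$ are each the left endpoint of at least $3$ units of tiles.

\emph{Long steps.} Suppose that $i$ steps have been added, where $4J\le i<8J$. At most $R/10\le0.2cJ$ segments have slack above $1$. The load of $z_m$ is at least the gap on $[z_{m-1},z_m)$ plus the multiplicity of the tiles starting at $z_m$. Hence $M\ge cJ/2$ points have load at least $(i-1)+3=i+2$, which is the load required by Lemma~\ref{lem:place}. With $c'=\lfloor R/(J+1)\rfloor$, we have
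\[ML+(1-3\xi)c'N\ge\frac{2kN}J+\Bigl(1-\frac1J\Bigr)kN\ge S.\]
So we can add a long step on $z_0,z_{J+1},\dots,z_{c'(J+1)}$.

After $4J$ short steps and $4J$ long steps, the mean gap is at least $(1-2\gamma)(8J+4)>8J$. This contradicts feasibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By passing to subsequences, we may assume that $N\le L$, or that $N/L\to\infty$, or that $N/L\ge1$ is bounded. In the first two cases Proposition~\ref{prop:sum} suffices. In the third, we also apply Proposition~\ref{prop:cross} with $J=\lceil2\sqrt{N/L}\rceil\le3\sqrt{N/L}$, which gives $S>k(N+\sqrt{LN}/960)$.
\end{proof}

\subsection{Randomized sketches}\label{sec:randlb}

It remains to prove Theorem~\ref{thm:rand}(b).

\paragraph{The universe term.} This is a standard augmented indexing argument. Take $K=\lceil k\rceil-1$ disjoint blocks of $2^\ell$ points, where $\ell=\lfloor\log(U/K)\rfloor\ge L$, and insert one uniform element from each. Since $\e K<1/2$, a correct answer determines the rank exactly. Given the higher-order bits of an element's position in its block, one query reveals the next bit with error probability at most $\delta$. Fano's inequality and the chain rule give $S\ge(1-H(\delta))K\ell$.

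This also covers the case of bounded $N_\delta$. For large $N_\delta$, we apply the next proposition with the largest permitted $h$, which is $\Omega(N_\delta)$.

\begin{prop}
Let $\zeta=2^{-14}\ge\e$ and $m=\lfloor\zeta/\e\rfloor$. If $h$ is a positive odd integer and $B=3^h\le\min\{n/m,\ (\zeta/2)\ln(1/\delta)\}$, then $S\ge mh/864$.
\end{prop}
\begin{proof}
\emph{The input.} Take a complete ternary tree of depth $h$, and write $v_1,v_2,v_3$ for the children of $v$. Give each non-root node $v$ an independent uniform vector $\sigma_v\in\{\pm1\}^m$. For a leaf $\ell$, let $X_{\ell,i}$ be the majority of the $h$ signs $\sigma_{v,i}$ on the path to $\ell$. Go through the leaves in order. At each leaf, for each $i\in[m]$, insert $2i-1$ if $X_{\ell,i}=1$, and $2i$ otherwise.

The quantities below are defined for each fixed $i$, and unconditional expectations also average over a uniform $i$. Let $|v|$ be the number of leaves under $v$, and let $Z_v$ be the mean of $X_{\ell,i}$ over them. The final query $2i-1$ gives an estimate $\widehat Z\in[-1,1]$ of $Z_{\rm root}$ with error at most $2\e m\le2\zeta$, unless it fails. Fix the coins of the algorithm so that the failure probability, averaged over the input and $i$, is at most $\delta$.

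\emph{A soft upper envelope.} Let $\mathcal A_v$ be the sign vectors of $v$ and its ancestors. Let $\mathcal F_v$ consist of $\mathcal A_v$ and the states just before and just after the leaves of $v$. Define
\[Y_v=\frac\zeta{|v|}\ln\E\bigl[e^{|v|Z_v/\zeta}\bigm|\mathcal F_v\bigr],\qquad G_v=Y_v-Z_v.\]
Then $|G_v|\le2$, and $G_v=0$ at the leaves. Let $q$ be the failure probability given the final state. Splitting the expectation according to failure gives $Y_{\rm root}\le\widehat Z+2\zeta+(\zeta/B)\,q\,e^{2B/\zeta}$. Since $\delta\le e^{-2B/\zeta}$, we obtain
\[\E G_{\rm root}\le5\zeta+2\delta\le6\zeta.\]

For an internal node $v$, let $d_v=Y_v-\frac13\sum_lY_{v_l}=G_v-\frac13\sum_lG_{v_l}$. Condition on $\mathcal F_{v_1},\mathcal F_{v_2},\mathcal F_{v_3}$, which determine $\mathcal F_v$. This imposes a separate constraint on the signs strictly below each $v_l$: they must take the given state before $v_l$ to the given state after it. So these three families of signs remain independent, and each has its conditional law given $\mathcal F_{v_l}$. The conditional expectation of $e^{|v|Z_v/\zeta}$ is therefore $e^{|v|(Y_v-d_v)/\zeta}$. Averaging given $\mathcal F_v$ shows that $\E e^{-|v|d_v/\zeta}=1$. In particular, $\E\max\{-d_v,0\}\le\zeta/|v|$.

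Let $v^0,\dots,v^h$ be an independent uniform path from the root to a leaf. For families of random variables indexed by internal nodes, put $\langle f,f'\rangle=\sum_{j<h}\E[f_{v^j}f'_{v^j}]$, with the associated norm. The sum $\sum_{j<h}\E d_{v^j}$ telescopes to $\E G_{\rm root}$, so $\sum_{j<h}\E|d_{v^j}|\le7\zeta$. Now sum the identity
\[\E(G_{v^{j+1}}-G_{v^j})^2=\E G_{v^{j+1}}^2-\E G_{v^j}^2+2\,\E[G_{v^j}d_{v^j}]\]
over $j<h$. The total is at most $28\zeta$. The path takes the first child with probability $1/3$, so the family $G_v-G_{v_1}$ has norm at most $\sqrt{84\zeta}\le1/12$.

\emph{Predicting signs.} Let $P_v=\E[Z_v\mid\mathcal A_v]$ and $\chi_v=\sigma_{v_2,i}$. Along a path, $P$ is the Doob martingale of the majority function. Let $a_l$ be the variance of its $l$th increment, so that $\sum_la_l=1$. For $v$ at depth $j$,
\[Z_v-P_v=\sum_{v'\text{ strictly below }v}3^{\,j-\mathrm{depth}(v')}\bigl(P_{v'}-P_{\mathrm{parent}(v')}\bigr).\]
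The terms are orthogonal, so this has variance $\sum_{l>j}3^{j-l}a_l$. Thus $\|Z-P\|^2\le1/2$. Majority has correlation at least $1/(2\sqrt h)$ with each of its inputs, and a third of the leaves of $v$ lie under $v_2$. Thus $\langle Z-P,\chi\rangle\ge\sqrt h/6$. Define
\[W_v=Y_v-G_{v_1}-P_v=(Z_v-P_v)+(G_v-G_{v_1}).\]
Since $\|\chi\|=\sqrt h$, we have
\begin{equation}\label{eq:W}
\|W\|\le1\qquad\text{and}\qquad\langle W,\chi\rangle\ge\sqrt h/12.
\end{equation}

\emph{Adding up the information.} Fix a leaf $\ell$. Let $s$ be the state just before $\ell$, and let $V_\ell$ be the set of nodes $v$ such that $v_3$ is on the path to $\ell$. Let $\mathcal R$ be the signs of all nodes having a leaf at or after $\ell$. Let $\mathcal L_v$ be the signs of all nodes whose leaves all precede those of $v_2$.

For $v\in V_\ell$, the triple $(s,\mathcal R,\mathcal L_v)$ determines $W_v$. Indeed, $(\mathcal R,\mathcal L_v)$ determines $\mathcal A_v$ and the stream through the end of $v_1$, while $(s,\mathcal R)$ determines the state after $v$. Put $\mu_v=\E[\chi_v\mid s,\mathcal R,\mathcal L_v]$. The coordinates of $\sigma_{v_2}$ are independent and uniform given $(\mathcal R,\mathcal L_v)$. By Pinsker's inequality and superadditivity of mutual information,
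\[\E\mu_v^2\le\frac2m\,I(\sigma_{v_2};s\mid\mathcal R,\mathcal L_v).\]
If $v'\in V_\ell$ is deeper than $v$, then $\mathcal L_{v'}$ includes both $\mathcal L_v$ and $\sigma_{v_2}$. The chain rule therefore gives $\sum_{v\in V_\ell}\E\mu_v^2\le2S/m$.

Finally, take $\ell=v^h$. Given $v^j$, it belongs to $V_\ell$ with probability $1/3$. By \eqref{eq:W} and the Cauchy--Schwarz inequality,
\[\frac{\sqrt h}{36}\le\E\sum_{v\in V_\ell}W_v\chi_v=\E\sum_{v\in V_\ell}W_v\mu_v\le\sqrt{\frac13\cdot\frac{2S}m}.\]
Hence $S\ge mh/864$.
\end{proof}

\end{document}
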